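\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Tet}{\mathrm{Tet}}

\begin{document}
\title[$q$-Bessel functions and Schur quantization]{$q$-Bessel functions and the Schur quantization of punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the infrared formula of C\'ordova, Gaiotto and Shao for all line defects in the class $\mathcal S$ theories of type $A_1$ with regular punctures. We also prove that the spherical vector is cyclic for all unitary flavor parameters. Hence the Schur quantization and the cluster quantization of the $\mathrm{SL}(2,\C)$ character variety of a punctured surface are unitarily equivalent, as predicted by Ambrosino and Gaiotto. The proof couples Clebsch-Gordan coefficients of the quantized function algebra of $\mathrm{SU}(2)$ along a triangulation. Flips then act by Jackson's third $q$-Bessel functions.
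\end{abstract}

\maketitle

\section{Introduction}
The Kauffman bracket skein algebra of a punctured surface quantizes its $\mathrm{SL}(2,\C)$ character variety. For real $q$ there are two natural Hilbert spaces for this algebra. In the Schur quantization of Gaiotto and Teschner \cite{GT} the algebra is completed in the inner product $I(\rho(x)y)$. Here $\rho$ is complex conjugation and $I$ is the Schur index, a correlation function of $q$-deformed Yang-Mills theory. In cluster quantization the quantum trace $F$ maps the algebra into a quantum torus, which acts on $\ell^2$ of a lattice. C\'ordova, Gaiotto and Shao \cite{CGS}, extending the conjecture of \cite{CS} for $x=y=1$, proposed a formula that connects the two. In the form given by Ambrosino and Gaiotto \cite[\S 2]{AG} it reads
\begin{equation}\label{eq:conj}
I(\rho(x)y)=\langle F(x)S,\,F(y)S\rangle ,
\end{equation}
where $S$ is the Kontsevich-Soibelman spectrum generator. Convergence of the right hand side is part of the conjecture.

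Ambrosino and Gaiotto predict moreover that the vectors $F(x)S$ are dense, so that the two quantizations agree. They argue from the triangular shape of these vectors, which is enough for formal series but not in $\ell^2$. The conjectures have been tested in examples, see \cite{CGS,AG}, and in practice such formulas are evaluated by truncating $S$, see e.g.~\cite{WYY}. We know of no earlier proof of the line defect formula, or of the density, for general surfaces.

In this paper we prove both statements, for any genus and any positive number of punctures (Theorems \ref{thm:index} and \ref{thm:cyclic}). Irregular punctures and higher rank are not treated. The starting point is Groenevelt's work \cite{Gr} on the infinite dimensional representations of the quantized function algebra $\mathcal A_q(\mathrm{SU}(2))$. There a binary tree stands for a product of Clebsch-Gordan coefficients, and two trees are related by $q$-Bessel functions, which are limits of Askey-Wilson polynomials. We replace the tree by the dual graph of an ideal triangulation. The product of Clebsch-Gordan coefficients then turns out to be $S$, up to a central factor, and recoupling becomes cluster mutation. To insert line defects we encircle each puncture by a loop of spin $j$, expand in spin networks and let $j\to\infty$. The skein element $x$ then tends to $F(x)S$, up to the same factor. The density proof is modelled on Szeg\H o's asymptotics for orthogonal polynomials, with $S$ in the role of the Szeg\H o function.

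Section \ref{sec:coupling} collects the coupling coefficients and their limit transitions. Section \ref{sec:skein} defines the two sides of \eqref{eq:conj}. In Section \ref{sec:vector} we compute the limit $j\to\infty$ and identify the spectrum generator. The two theorems are proved in Section \ref{sec:main}.

\medskip
\textit{Notations.} Throughout $0<v<1$, $q=v^2$ and $\N=\{0,1,\ldots\}$. Basic hypergeometric series are written as in \cite{GR}. We put $(q)_n=(q;q)_n$, $[n]=(v^n-v^{-n})/(v-v^{-1})$, $e_2(a,b,c)=ab+bc+ca$ and $E_q(X)=1/(-vX;q)_\infty$. The sum of the coordinates of a vector $\ga$ is $|\ga|$. The letter $C$ denotes constants that depend only on $v$ and the surface.

\section{Coupling coefficients}\label{sec:coupling}

\subsection{Wall polynomials and $q$-Bessel functions}
For $a,b,c\in\N$ define
\begin{equation}\label{eq:f}
\begin{split}
f(a,b,c)&=(q)_a(q)_b(q)_c\sum_{k=0}^{\min(a,b,c)}\frac{(-v)^{-k}\,v^{e_2(a-k,b-k,c-k)}}{(q)_k(q)_{a-k}(q)_{b-k}(q)_{c-k}}\\
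&=v^{ab+bc-ac}\sum_{k=0}^{\min(a,c)}\frac{(-1)^kq^{\binom k2-bk}(q)_a(q)_c}{(q)_k(q)_{a-k}(q)_{c-k}} .
\end{split}
\end{equation}
The two sums are the ${}_3\varphi_2$- and ${}_2\varphi_0$-forms in \cite[(14.18.1)]{KLS}. The second is a multiple of a Wall polynomial. The Clebsch-Gordan coefficient of \cite[\S2]{Gr}, whose $q$ is our $v$, equals $(-v)^a f(a,b,c)\sqrt{(q)_\infty/((q)_a(q)_b(q)_c)}$.

\begin{lemma}\label{lem:RS}
For $a\in\N$,
\[
\sum_{b=0}^\infty f(a,b,b)\frac{(-v\zeta)^b}{(q)_b}=(q\zeta;q)_\infty\sum_{k=0}^a\frac{(q)_a}{(q)_k(q)_{a-k}}\zeta^k .
\]
\end{lemma}
\begin{proof}
Insert the second form of \eqref{eq:f} and put $b=k+m$. The sum over $m$ splits off as $\sum_m(-\zeta)^mq^{m(m+1)/2}/(q)_m=(q\zeta;q)_\infty$.
\end{proof}

For $\de,m\in\Z$ define
\[
R_\de(m)=(q)_\infty\sum_{\substack{w\in\N^3\\ w_2-w_1=\de,\ w_3-w_1=m}}\frac{(-v)^{w_3}v^{e_2(w)}}{(q)_{w_1}(q)_{w_2}(q)_{w_3}} .
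\]
\begin{prop}\label{prop:gen}
For $|\zeta|=1$, after cancelling common factors on the right,
\[
\sum_{m\in\Z}R_\de(m)\zeta^m=\frac{(-v^{1+\de}/\zeta;q)_\infty}{(-v^{1+\de}\zeta;q)_\infty}.
\]
\end{prop}
\begin{proof}
Let $\de\ge0$ and $u=-v^{1+\de}$. Summing over $w_3$ with \cite[(II.1)]{GR} leaves
\[
\frac{(q^{\de+1};q)_\infty}{(u\zeta;q)_\infty}\,{}_1\varphi_1(u\zeta;q^{\de+1};q,u/\zeta).
\]
Since $u^2=q^{\de+1}$, this is summed by \cite[(II.5)]{GR}. For $\de<0$ use $R_\de(m)=R_{-\de}(m-\de)$ and $(-v^{1+\de}/\zeta;q)_{-\de}=\zeta^\de(-v^{1+\de}\zeta;q)_{-\de}$.
\end{proof}
Comparison with the generating function in \cite{KooSw} gives $R_\de(m)=(-v)^mJ_\de(q^m;q)$, with $J_\de$ Jackson's third $q$-Bessel function. This is the $6j$-symbol of \cite[\S3]{Gr}.

\subsection{Spin networks}
We use the recoupling theory of the Kauffman bracket \cite{KL,MV} with $A=v^{-1/2}$. Edges carry spins in $\frac12\N$. At a vertex with spins $a,b,c$, the \emph{corner number} $a+b-c\in\N$ counts the strands that run from the first edge to the second. A loop of spin $n$ has value $d_n=(-1)^{2n}[2n+1]$. After substituting $[n]!=v^{-\binom n2}(q)_n/(1-q)^n$, the values of the theta graph and the tetrahedron become
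\begin{align}
\theta(a,b,c)&=\frac{(-v)^{-a-b-c}}{1-q}\,\frac{(q)_{a+b+c+1}(q)_{a+b-c}(q)_{b+c-a}(q)_{c+a-b}}{(q)_{2a}(q)_{2b}(q)_{2c}},\label{eq:theta}\\
\Tet&=\frac{\prod_{i,k}(q)_{Q_k-V_i}}{(1-q)\prod_{e}(q)_{2n_e}}\sum_{s=\max V_i}^{\min Q_k}\frac{(-v)^{-s}\,v^{e_2(Q_1-s,Q_2-s,Q_3-s)}\,(q)_{s+1}}{\prod_i(q)_{s-V_i}\prod_k(q)_{Q_k-s}} .\label{eq:tet}
\end{align}
Here the $n_e$ are the six spins, $V_1,\ldots,V_4$ are their sums at the vertices, and $Q_1,Q_2,Q_3$ are their sums along the $4$-cycles. We need three rules.
\begin{itemize}
\item Parallel edges of spins $l,l'$ fuse to a sum of edges of spin $n$, with coefficients $d_n/\theta(l,l',n)$.
\item A triangle with legs $n_1,n_2,n_3$ contracts to a vertex, with factor $\Tet/\theta(n_1,n_2,n_3)$.
\item An edge with legs $n_a,n_b$ at one end and $n_c,n_d$ at the other is a sum of flipped edges of spin $n'$, with coefficients
\begin{equation}\label{eq:6j}
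\frac{d_{n'}\,\Tet}{\theta(n_b,n_c,n')\,\theta(n_d,n_a,n')} .
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:limits}\leavevmode
\begin{enumerate}[(i)]
\item Let a triangle have sides $l_1,l_2,l_3$ and legs $n_1=l_2+l_3-a$, $n_2=l_3+l_1-b$, $n_3=l_1+l_2-c$. Then
\[
\Big|\frac{d_{n_1}}{\theta(l_2,l_3,n_1)}\Big|\le Cv^a,\qquad \Big|\frac{\Tet}{\theta(n_1,n_2,n_3)}\Big|\le Cv^{-\min(a,b,c)} .
\]
As $l_1,l_2,l_3\to\infty$ the two quotients tend to $(-v)^a/(q)_a$ and $f(a,b,c)$.
\item The coefficient \eqref{eq:6j} is bounded by $C$. Let $n$ be the spin of the original edge. If all corner numbers tend to $\infty$, while $\de=n_b+n_d-n_a-n_c$ and $m=n_b+n_d-n-n'$ stay fixed, then \eqref{eq:6j} tends to $R_\de(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) put $s=n_1+n_2+n_3+k$. The numbers $Q_i-s$ are then $a-k$, $b-k$, $c-k$. In (ii) take $Q_1=n+n'+n_a+n_c$, $Q_2=n+n'+n_b+n_d$, $Q_3=n_a+n_b+n_c+n_d$ and $w_i=Q_i-s$. The powers of $-v$ in \eqref{eq:6j} then combine to $(-v)^{w_3}$. The bounds follow from $(q)_\infty\le(q)_k\le1$, and the limits follow by dominated convergence.
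\end{proof}

\begin{remark}
The limit (ii) is due to Frohman and Kania-Bartoszy\'nska \cite{FK2}. Garoufalidis and van der Veen \cite{GV} identified it with the tetrahedron index, and Celoria \cite{Ce} identified the latter with a $q$-Bessel function.
\end{remark}

When a strand of spin $\frac12$ is fused with an edge of spin $n$, the new spin is $n\pm\frac12$, with coefficient
\begin{equation}\label{eq:fuse}
(+):\ 1,\qquad (-):\ -[2n]/[2n+1].
\end{equation}
If the strand crosses the edge, there is an additional factor $v^{-\varepsilon n}$ for $(+)$ and $-v^{\varepsilon(n+1)}$ for $(-)$, where $\varepsilon=\pm1$ is the type of the crossing. Suppose the strand is fused with the edges $a,b$ at a vertex with spins $a,b,c$, and let $k=a+b-c$. Contracting the triangle gives
\begin{equation}\label{eq:corner}
(+,+):\ 1,\quad (+,-):\ \frac{[2b-k]}{[2b]},\quad (-,+):\ \frac{[2a-k]}{[2a]},\quad (-,-):\ -\frac{[a+b+c+1][k]}{[2a][2b]} .
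\end{equation}
For large $k$ the mixed factors are $O(v^k)$, the last factor is $-v^{-1}+O(q^k)$, and the coefficients $(-)$ of both edges are $-v+O(q^k)$.

\section{The skein algebra of a punctured surface}\label{sec:skein}
Let $\Sigma$ be a closed connected oriented surface with a finite nonempty set $P$ of punctures removed, with Euler characteristic $\chi<0$. Let $\Sk$ be its Kauffman bracket skein algebra over $\C$. It has a basis of \emph{multicurves}, i.e., disjoint unions of noncontractible simple closed curves. Let $\rho$ be the antilinear automorphism that fixes this basis. The loop $L_p$ around a puncture $p$ is central.

An ideal triangulation $T$, which we identify with its set of edges, has $-3\chi$ edges and $-2\chi$ triangles. Self-folded triangles are allowed. Let $\La$ be the lattice of $\ga\in(\frac12\Z)^T$ such that $\ga_a+\ga_b+\ga_c\in\Z$ for each triangle $(a,b,c)$. Call $\ga$ \emph{admissible} if all its corner numbers $\ga_a+\ga_b-\ga_c$ are nonnegative. Multicurves correspond bijectively to admissible vectors. The \emph{coordinates} of a multicurve are half its intersection numbers with the edges.

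Let $\ep_e$, $e\in T$, be the unit vectors. We define a skew form by letting each cyclically ordered triangle $(a,b,c)$ contribute $1$ to $\langle\ep_a,\ep_b\rangle$, $\langle\ep_b,\ep_c\rangle$ and $\langle\ep_c,\ep_a\rangle$. If $e$ lies in the triangles $(e,a,b)$ and $(e,c,d)$, then
\[
\langle\ep_e,\ga\rangle=\ga_a-\ga_b+\ga_c-\ga_d .
\]
This is the difference of the corner numbers on the two sides of an end of $e$. So the kernel $\La_f$ of the form has as a basis the coordinates $h_p$ of the loops $L_p$. We write its elements as $j=\sum_p2j_ph_p$ with $j_p\in\frac12\Z$. The rank of $\La/\La_f$ is $2r=-3\chi-|P|$.

\subsection{The Schur index}
Let $\chi_l(z)=z^{2l}+z^{2l-2}+\cdots+z^{-2l}$. For a multicurve $x$ and $z=(z_p)$ with all $|z_p|=1$, put
\begin{equation}\label{eq:I}
Y_z(x)=\sum_{l}\prod_{U}d_{l(U)}^{\,\chi(U)}\prod_{p}\chi_{l(U_p)}(z_p),\qquad
I(x)=\frac{(q^2;q)_\infty^{-\chi}\;Y_z(x)}{\prod_p(q,qz_p^2,qz_p^{-2};q)_\infty}.
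\end{equation}
Here $U$ runs over the components of $\Sigma\setminus x$, $\chi(U)$ is the Euler characteristic, and $U_p$ is the component at $p$. The sum is over spins $l(U)$ that change by $\pm\frac12$ across each component of $x$. It converges absolutely and uniformly in $z$, because $\chi<0$. We extend $Y_z$ and $I$ linearly to $\Sk$.

The functional $I$ is the Schur index with line defects \cite{GRRY,GT}, with $q^{1/2}=-v$. In a duality frame whose pants decomposition is disjoint from $x$, the components of $x$ are Wilson lines, and \eqref{eq:I} is the gauge theory integral expanded in characters.

For admissible $n$, let $\Ga_n\in\Sk$ be the dual graph of $T$ with spins $n_e$. It equals the multicurve with coordinates $n$ plus a real combination of other multicurves with coordinates in $n-\N^T$. So the $\Ga_n$ form a basis. The Yang-Mills measure $Y(x)$ is the coefficient of $\Ga_0$ in $x$. Let $L^{(j)}$ consist of a loop of spin $j_p$ around each puncture $p$. These elements multiply like the characters $\prod_p\chi_{j_p}(z_p)$. We use the orthogonality relations and the shadow formula for $Y$, see \cite{BFK,FK1,CM}:
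\begin{gather}
Y(\Ga_n\Ga_{n'})=\de_{n,n'}\,\kappa_n,\qquad \kappa_n=\prod_{(a,b,c)}\theta(n_a,n_b,n_c)\prod_{e}d_{n_e}^{-1},\label{eq:orth}\\
Y_z(x)=\sum_jY(xL^{(j)})\prod_p\chi_{j_p}(z_p).\label{eq:shadow}
\end{gather}
By \eqref{eq:theta} we have $0<\kappa_n\le C$. If all corner numbers tend to $\infty$, then $\kappa_n$ tends to $\kappa=(q)_\infty^{-2\chi}(1-q)^{-\chi}$.

\subsection{The quantum trace}
The quantum torus has a basis $X_\ga$, $\ga\in\La$, with $X_\ga X_{\ga'}=v^{\langle\ga,\ga'\rangle}X_{\ga+\ga'}$. We write $z_p=X_{h_p}$, and a tilde denotes the automorphism $X_\ga\mapsto X_{-\ga}$. The series $u=\sum u_\ga X_\ga$ supported in finitely many translates of $\N^T$ form an algebra without zero divisors.

Fix values of the $z_p$ on the unit circle. Let $\mathcal H_z$ be the Hilbert space in which the $X_\ga$, for a set of representatives of $\La/\La_f$, form an orthogonal basis with squared norm $(q)_\infty^{2r}$. Substituting the values of the $z_p$ gives a bounded map $\ell^1(\La)\to\mathcal H_z$ with dense image.

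Let $T'$ arise from $T$ by flipping $e$, so that $(e,a,b)$ and $(e,c,d)$ become $(e',b,c)$ and $(e',d,a)$. We identify the two lattices by $\ga_e+\ga_{e'}=\ga_b+\ga_d$, keeping the other coordinates. This preserves the form and each $h_p$.

The quantum trace $F=F_T$ of Bonahon and Wong \cite{BW} is a homomorphism from $\Sk$ to the quantum torus. Its values are the generating functions of framed BPS states \cite{GMN} that occur in \eqref{eq:conj}. We use the following known properties, see \cite{BW,AK,Le}, and \cite{FG} for the form of (F3). Conventions in the literature differ by the orientation of $\Sigma$ and by the tilde.
\begin{enumerate}
\item[(F1)] If $x$ is a multicurve with coordinates $n$, then $F(x)$ is supported in $-n+\N^T$, and $X_{-n}$ has coefficient $1$. Also $F(L_p)=z_p+z_p^{-1}$.
\item[(F2)] If $K$ is the core of an annulus made of two triangles $(a,b,c)$ and $(a,b,c')$, then $F(K)=X_{-\sigma}+X_\tau+X_\sigma$, where $\sigma=\frac12(\ep_a+\ep_b)$ and $\tau=\frac12(\ep_b-\ep_a)$.
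\item[(F3)] For a flip at $e$ we have $F_T(x)E_q(X_{\ep_e})=E_q(X_{\ep_e})F_{T'}(x)$.
\end{enumerate}

\subsection{The spectrum generator}
Put $\hat\ep_i=\ep_i+\ep_\ell$ if $i$ is the inner edge of a self-folded triangle with outer edge $\ell$, and $\hat\ep_i=\ep_i$ otherwise. The matrix of the form in the basis $B_T=\{\hat\ep_i\}$ defines the quiver of $T$ \cite{FST}. Mutation of a basis at a member $\be$ replaces $\be$ by $-\be$, and any other member $\be'$ by $\be'+\max(0,\langle\be',\be\rangle)\be$. A maximal green sequence is a sequence of mutations from $B_T$ to $-B_T$, at vectors $\be_1,\ldots,\be_N$ in the cone spanned by $B_T$. It defines the spectrum generator
\begin{equation}\label{eq:KS}
E_q(X_{\be_1})E_q(X_{\be_2})\cdots E_q(X_{\be_N}).
\end{equation}
Such sequences exist if $|P|\ge2$ and $\Sigma$ is not the thrice-punctured sphere \cite{Mi}. For $|P|=1$ there are none. In general the spectrum generator is required to satisfy $F(x)S=S\widetilde{F(x)}$, see \cite[(2.16)]{AG}. We will see that this determines it up to a central factor.

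\section{The spherical vector}\label{sec:vector}
We place a Clebsch-Gordan coefficient in each triangle, and define
\[
Z=\sum_{\ga\in\N^T}\ \prod_{e\in T}\frac{(-v)^{\ga_e}}{(q)_{\ga_e}}\prod_{(a,b,c)}f(\ga_a,\ga_b,\ga_c)\;X_\ga,\qquad
S=S_T=\frac{Z}{\prod_p(qz_p^2;q)_\infty}.
\]
For $x\in\Sk$ define $\Phi_j(x)=\sum_\ga\Phi_j(x)_\ga X_\ga$ by the finite expansion
\begin{equation}\label{eq:Phi}
xL^{(j)}=\sum_\ga\Phi_j(x)_\ga\,\Ga_{j-\ga},
\end{equation}
where $\Phi_j(x)_\ga=0$ if $j-\ga$ is not admissible. If $x$ is a multicurve with coordinates $n$, then $\Phi_j(x)$ is supported in $-n+\N^T$ and $\Phi_j(x)_{-n}=1$. By $j\to\infty$ we mean that all $j_p\to\infty$. For fixed $\ga$ all corner numbers of $j-\ga$ then tend to $\infty$.

\subsection{Large loops around the punctures}
\begin{lemma}\label{lem:bound}
If $x$ is a multicurve with coordinates $n$, then for all $j$ and $\ga$,
\[
|\Phi_j(x)_\ga|\le C\,4^{|n|}\,v^{(|\ga|-|n|)/3}.
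\]
Moreover $\Phi_j(1)\to Z$ as $j\to\infty$.
\end{lemma}
\begin{proof}
Planar diagrams are intertwiners between unitary representations of the compact quantum group $\mathrm{SU}_v(2)$, and rotating a diagram by $\pi$ preserves its norm. Put $x$ in normal position. In a corner at $p$, the strand of spin $j_p$ is parallel to the $k$ arcs of $x$ that cut off this corner. Write the identity on these strands as a sum of at most $2^k$ projections $\iota\iota^*$, where $\iota$ is an isometry defined on one strand of spin $l$, with $|l-j_p|\le k/2$. There are $2|n|$ arcs in all, so we obtain at most $4^{|n|}$ terms.

In each term an edge of $T$ is crossed by an intertwiner of norm at most $1$, from two strands $l_1,l_2$ to two strands $l_3,l_4$. It is a sum of diagrams in which two vertices are joined by an edge of spin $m$, with coefficients of modulus at most
\[
|d_m|\,\big|\theta(l_1,l_2,m)\,\theta(l_3,l_4,m)\big|^{-1/2}.
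\]
Now contract all triangles. By Lemma \ref{lem:limits}(i) the coefficient of $\Ga_{j-\ga}$ in this term is bounded by a product over the triangles of
\[
Cv^{(a+b+c)/2-\min(a,b,c)}\le Cv^{(a+b+c)/6}.
\]
The number attached to a side $e$ is $a=l_1+l_2-(j-\ga)_e\ge\ga_e-n_e$. Each edge occurs twice as a side, and the bound follows.

For $x=1$ there is one term, and the intertwiners are identities. Fusion and Lemma \ref{lem:limits}(i) then give the coefficients of $Z$.
\end{proof}

\begin{lemma}\label{lem:mult}\leavevmode
\begin{enumerate}[(i)]
\item If all corner numbers of $n$ are at least $t\ge3$, then $L_p\Ga_n-\Ga_{n+h_p}-\Ga_{n-h_p}$ is a combination of the $\Ga_{n'}$ with $\max_e|n'_e-n_e|\le1$, with coefficients bounded by $Cv^t$.
\item Let $K$ be as in (F2). As $j\to\infty$, the coefficient of $\Ga_{j-\ga'}$ in $K\Ga_{j-\ga}$ tends to that of $X_{\ga'}$ in $F(K)X_\ga$. The same holds for $\Ga_{j-\ga}K$ and $X_\ga\widetilde{F(K)}$. The coefficients vanish unless $\ga'-\ga\in\{\pm\sigma,\pm\tau\}$.
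\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fuse a short piece of $L_p$ with an edge of the cell that contains $p$, and zip the rest of $L_p$ onto the boundary of this cell. Passing a vertex takes one fusion \eqref{eq:fuse} and one contraction \eqref{eq:corner}. At the end a bigon remains, whose value is the inverse of a coefficient \eqref{eq:fuse}. An edge that occurs twice in the boundary is passed the second time with its new spin, and the starting vertex may have to be passed from behind. All corner numbers that occur are at least $t-2$. So a step that keeps the sign has weight $1+O(v^t)$, and a step that changes it has weight $O(v^t)$. The two terms with constant sign give $\Ga_{n\pm h_p}$.

(ii) Put $n=j-\ga$. The edges $a,b$ form a cycle of the dual graph, and the legs $c,c'$ lie on opposite sides of it. Let $K$ pass each vertex on the side away from the leg. Then $K$ crosses $a$ and $b$ once each, with opposite types $\varepsilon$ and $-\varepsilon$. Fuse $K$ with both edges and contract the two triangles.

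The coefficient of $\Ga_{n+\sigma}$ is $v^{\varepsilon(n_b-n_a)}$. By (F1) it is also $v^{\langle\sigma,n\rangle}=v^{n_b-n_a}$, so $\varepsilon=1$. The two corner numbers involved add up to $k=2n_a+2n_b-n_c-n_{c'}$. Up to factors that tend to $1$, the four coefficients are
\begin{align*}
(+,+):&\quad v^{n_b-n_a}=v^{-\langle\sigma,\ga\rangle}, & (+,-):&\quad (-v)\,v^{k}\,(-v^{-n_a-n_b-1})=v^{\langle\tau,\ga\rangle},\\
(-,-):&\quad v^{n_a-n_b}=v^{\langle\sigma,\ga\rangle}, & (-,+):&\quad (-v)\,v^{k}\,(-v^{n_a+n_b+1})\to0 .
\end{align*}
They belong to $\ga'=\ga-\sigma$ and $\ga+\tau$ in the first row, and to $\ga+\sigma$ and $\ga-\tau$ in the second. This agrees with (F2). For $\Ga_nK$ the same computation applies with $\varepsilon=-1$.
\end{proof}

\begin{prop}\label{prop:limit}
For every $x\in\Sk$ the limit $\Phi(x)=\lim_{j\to\infty}\Phi_j(x)$ exists in $\ell^1(\La)$, and
\[
\Phi(x)=F(x)Z=Z\widetilde{F(x)} .
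\]
For a flip at $e$ the limits for $T$ and $T'$ are related by
\begin{gather}
\Phi^{T'}(x)_\ga=\sum_{m\in\Z}R_{\langle\ep_e,\ga\rangle}(m)\,\Phi^T(x)_{\ga+m\ep_e},\label{eq:flipR}\\
E_q(X_{\ep_e})^{-1}\,\Phi^T(x)=\Phi^{T'}(x)\,E_q(X_{-\ep_e})^{-1}.\label{eq:flipE}
\end{gather}
\end{prop}
\begin{proof}
By Lemma \ref{lem:bound} and a diagonal argument, every sequence $j\to\infty$ has a subsequence along which $\Phi_j^T(x)$ converges in $\ell^1$ for all $T$ and $x$. It suffices to prove the formulas for the limit $\Phi$ along such a subsequence.

Apply the flip rule to \eqref{eq:Phi}. Lemma \ref{lem:limits}(ii) and dominated convergence give \eqref{eq:flipR}. On a line $\ga+\Z\ep_e$ the number $\de=\langle\ep_e,\ga\rangle$ is constant. Let $g(\zeta)$ and $g'(\zeta)$ be the generating functions of $\Phi^T(x)$ and $\Phi^{T'}(x)$ on this line. By Proposition \ref{prop:gen},
\[
(-v^{1+\de}\zeta;q)_\infty\,g(\zeta)=(-v^{1+\de}/\zeta;q)_\infty\,g'(\zeta),\qquad|\zeta|=1 .
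\]
Left multiplication by $X_{\ep_e}$ acts on the line as $v^\de\zeta$, and right multiplication by $X_{-\ep_e}$ as $v^\de/\zeta$. This proves \eqref{eq:flipE}.

Let $\mathcal G$ be the subalgebra of those $y\in\Sk$ for which $\Phi(yx)=F(y)\Phi(x)$ for all $x$. It does not depend on $T$. Indeed, call the two sides of \eqref{eq:flipE} $\Psi(x)$. If $y$ has the property for $T$, then $\Psi(yx)=F_{T'}(y)\Psi(x)$ by (F3). Multiplying on the right by $E_q(X_{-\ep_e})$ gives the property for $T'$, and any two triangulations are connected by flips.

We show that $\mathcal G$ contains every noncontractible simple closed curve $K$. For $K=L_p$ this follows from Lemma \ref{lem:mult}(i). Suppose $K$ is nonseparating, or has a puncture on each side. Join each side of $K$ to a puncture, by disjoint arcs. This gives an annulus as in (F2), which is part of a triangulation, so Lemma \ref{lem:mult}(ii) applies.

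In the remaining case $K$ bounds a subsurface of positive genus without punctures. If the genus is $1$, then $K$ is a polynomial in nonseparating curves \cite{BP}. Otherwise the subsurface contains a four-holed sphere with boundary $K,K_1,K_2,K_3$, whose complement in the subsurface is connected. The $K_i$, and all curves that divide the four holes into two pairs, are nonseparating. For two such curves $y_1,y_2$ that meet twice, resolving the crossings gives
\[
y_1y_2=A^2y_3+A^{-2}y_4+K_1K+K_2K_3
\]
after renumbering, where $y_3,y_4$ are curves of the same kind. So $K_1$ and $K_1K$ lie in $\mathcal G$, and
\[
F(K_1)\Phi(Kx)=\Phi(K_1Kx)=F(K_1)F(K)\Phi(x).
\]
Cancelling $F(K_1)\neq0$ shows that $K\in\mathcal G$.

Hence $\mathcal G=\Sk$, and $\Phi(y)=F(y)\Phi(1)=F(y)Z$. The same argument with right multiplication gives $\Phi(xy)=\Phi(x)\widetilde{F(y)}$.
\end{proof}

\begin{remark}
For $x=1$, identity \eqref{eq:flipR} is the recoupling relation between two binary trees from \cite[\S3]{Gr}. In the form \eqref{eq:flipE} it is the mutation rule for spectrum generators, see \cite[\S1.2]{AG}.
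\end{remark}

\subsection{Identification with the spectrum generator}
\begin{prop}\label{prop:S}\leavevmode
\begin{enumerate}[(i)]
\item We have $F(x)S=S\widetilde{F(x)}$ for all $x\in\Sk$. Any series supported in $\N^T$ with this property is $S$ times a central series.
\item If $|P|\ge2$ and $\Sigma$ is not the thrice-punctured sphere, then $S$ equals \eqref{eq:KS} for every maximal green sequence.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The relation follows from Proposition \ref{prop:limit}. If $S'$ is another solution, then $S'S^{-1}$ commutes with every $F(x)$, and so does its part supported outside $\La_f$. Suppose this part is nonzero, and take its lowest term for a generic linear function that is positive on the $\ep_e$. By (F1) this term commutes with $X_{-n}$ for all admissible $n$. These $n$ span $\La$, so the term is central, which is a contradiction.

(ii) Consider a self-folded triangle with inner edge $i$, outer edge $\ell$ and inner puncture $p$. Then $X_{\ep_i}=z_p^2$, and $\ga_i$ occurs in no other triangle. Lemma \ref{lem:RS} evaluates the sum over $\ga_i$, and its factor $(qz_p^2;q)_\infty$ cancels in $S$. For $p'\ne p$ the coordinates $(\ga_\ell,\ga_i)$ of $2h_{p'}$ are $(2,1)$ or $(0,0)$. It follows that $S$ is supported in $0\le\ga_i\le\ga_\ell$ and is invariant under $\ga_i\mapsto\ga_\ell-\ga_i$. Thus $S_T$ is supported in the cone of $B_T$, and it is invariant under the automorphism of the form that exchanges $\hat\ep_i$ and $\hat\ep_\ell$.

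Next let $e$ be an edge that is not an inner edge. Then $B_{T'}$ is the mutation of $B_T$ at $\ep_e$. To see this, note that the unit vectors of $T'$ are $-\ep_e$ and $\ep_i+m_i\ep_e$, where $m_i$ counts the occurrences of $i$ among $b,d$. We have $m_i=\max(0,\langle\ep_i,\ep_e\rangle)$ unless $i$ occurs both among $a,c$ and among $b,d$. In that case $\langle\ep_i,\ep_e\rangle=0$, and $i$ is an inner edge with outer edge $e$ in $T$, or with outer edge $e'$ in $T'$. In both cases $\hat\ep_i$ is unchanged, as required. For any other inner edge $i$ the vector $\ep_i$ is central and unchanged, so $\hat\ep_i$ changes in the same way as $\hat\ep_\ell$.

By the symmetry above, a mutation at an inner edge reduces to a flip at the outer edge. Let $\mathcal C_k$ be the cone of the basis reached after $k$ steps of the maximal green sequence. By induction, \eqref{eq:flipE} gives series $S_0=S,S_1,\ldots,S_N$ with constant term $1$, such that $S_k$ is supported in $\mathcal C_k$ and
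\[
E_q(X_{\be_k})^{-1}S_{k-1}=S_k\,E_q(X_{-\be_k})^{-1}=:\Psi_k .
\]
In particular $\Psi_k$ is supported in $\mathcal C_{k-1}\cap\mathcal C_k$.

Choose a linear function $\lambda$ that is positive on $B_T$ and nonzero on $\La\setminus\{0\}$. As in \cite{KS}, a series $u$ with constant term $1$ supported in a strictly convex cone factors uniquely as $u^+u^-$. Here $u^\pm-1$ is supported in the part of the cone where $\pm\lambda>0$, and the factors are found degree by degree. Since $\lambda(\be_k)>0$, we get $S_{k-1}^+=E_q(X_{\be_k})\Psi_k^+$ and $S_k^+=\Psi_k^+$. Finally $S_0^+=S$ and $S_N^+=1$, which proves (ii).
\end{proof}

\section{Schur indices and unitarity}\label{sec:main}

\subsection{The infrared formula}
\begin{thm}\label{thm:index}
For every $x\in\Sk$ the series $F(x)S$ lies in $\ell^1(\La)$. For all $x,y\in\Sk$ and all values of the $z_p$ on the unit circle,
\[
\langle F(x)S,F(y)S\rangle_{\mathcal H_z}=I(\rho(x)y).
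\]
\end{thm}
\begin{proof}
The series $(qz_p^2;q)_\infty^{\pm1}$ are central and have absolutely summable coefficients, so the first claim follows from Proposition \ref{prop:limit}. For the second we may take $x$ and $y$ to be multicurves. Fix $i\in\La_f$, and compute $Y(xL^{(j+i)}\,yL^{(j)})$ in two ways. From \eqref{eq:orth} and \eqref{eq:shadow} we obtain
\[
\sum_\ga\kappa_{j-\ga}\,\Phi_{j+i}(x)_{\ga+i}\,\Phi_j(y)_\ga=\int Y_z(xy)\prod_p\tfrac12|1-z_p^2|^2\chi_{j_p+i_p}(z_p)\chi_{j_p}(z_p)\,dz,
\]
where $dz$ is the normalized Haar measure of the torus. The factor for $p$ equals
\[
\tfrac12\big(z_p^{2i_p}+z_p^{-2i_p}\big)-\tfrac12\big(z_p^{M}+z_p^{-M}\big),\qquad M=4j_p+2i_p+2 .
\]
Let $j\to\infty$. On the left we use Proposition \ref{prop:limit}. On the right we use the Riemann-Lebesgue lemma and the invariance of $Y_z$ under each $z_p\mapsto z_p^{-1}$. This gives
\begin{equation}\label{eq:fourier}
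\kappa\sum_\ga\Phi(x)_{\ga+i}\,\Phi(y)_\ga=\int Y_z(xy)\prod_pz_p^{2i_p}\,dz .
\end{equation}
So the continuous functions $\langle\Phi(x),\Phi(y)\rangle_{\mathcal H_z}$ and $(q)_\infty^{2r}\kappa^{-1}Y_z(xy)$ have the same Fourier coefficients. Now divide by $\prod_p|(qz_p^2;q)_\infty|^2$ and use $(q)_\infty^{2r}\kappa^{-1}=(q^2;q)_\infty^{-\chi}(q)_\infty^{-|P|}$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}[(i)]
\item Let $\mathrm{Tr}$ keep the terms $X_\ga$ with $\ga\in\La_f$. For $x=1$ the theorem reads $I(y)=(q)_\infty^{2r}\,\mathrm{Tr}\big[(F(y)S)\,\widetilde S\,\big]$, which is the form of the conjecture in \cite{CGS}.
\item For $|P|=1$, Proposition \ref{prop:S}(i) fixes the spectrum generator only up to a central factor. Such a factor cancels in the normalized indices $I(y)/I(1)$. The theorem shows that our normalization also gives the correct $I(1)$.
\end{enumerate}
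\end{remark}

\subsection{Cyclicity}
\begin{thm}\label{thm:cyclic}
The series $X_iF(x)S$, with $i\in\La_f$ and $x\in\Sk$, span a dense subspace of $\ell^1(\La)$. Consequently, for all values of the $z_p$ on the unit circle, the map $x\mapsto F(x)S$ induces a unitary operator from the separated completion of $\Sk$ for the form $I(\rho(x)y)$ onto $\mathcal H_z$.
\end{thm}
\begin{proof}
The second statement follows from the first and Theorem \ref{thm:index}. In the first we may replace $S$ by $Z$. Put
\[
\phi_n=\Phi(\Ga_n),\qquad D=\prod_p(1-z_p^2),\qquad h=\sum_ph_p .
\]
The series $\phi_n$ is supported in $-n+\N^T$, and all corner numbers of $h$ are $1$.

\emph{Step 1: the $\ell^1$-norm of $\phi_n$ grows at most polynomially in $|n|$.} By \eqref{eq:fourier} and \eqref{eq:shadow},
\[
\kappa\,\|D\phi_n\|_2^2=\int|D|^2\,Y_z(\Ga_n^2)\,dz=2^{|P|}\kappa_n\le C .
\]
Expanding $D^{-1}$ in geometric series gives $|(\phi_n)_{-n+\be}|\le C(1+|\be|)^{|P|}$ for $\be\in\N^T$.

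We also need decay for large $\be$. The Jones-Wenzl projector on $m$ strands is a combination of $m!$ braids with at most $\binom m2$ crossings each, with coefficients at most $C^{m^2}$ \cite[\S3.2]{KL}. Resolving the crossings writes $\Ga_n$ as a combination of multicurves with coordinates in $n-\N^T$, where the absolute values of the coefficients add up to at most $C^{1+|n|^2}$. So Lemma \ref{lem:bound} gives $|(\phi_n)_{-n+\be}|\le C^{1+|n|^2}v^{|\be|/3}$. Use the first bound for $|\be|\le M(1+|n|^2)$ and the second for the other $\be$. If $M$ is large enough, this proves the claim.

\emph{Step 2: for each $\ga\in\La$, the series $u_t(\ga)=X_{th}\,\phi_{th-\ga}$ tends coefficientwise to $X_\ga D^{-1}$ as the integer $t$ tends to $\infty$.} Write $\ga=i-n$ with $i\in\La_f$ and $n$ admissible. Let $x$ be the multicurve with coordinates $n$, and let $j=th-i$. Apply $\Phi$ to \eqref{eq:Phi} and multiply by $X_{th}$. This gives
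\[
X_i\,\Phi(x)\prod_p\big(1+z_p^2+\cdots+z_p^{4j_p}\big)=\sum_{\be\in\N^T}\Phi_j(x)_{-n+\be}\;u_t(\ga+\be).
\]
The left side tends coefficientwise to $\sum_\be\Phi(x)_{-n+\be}X_{\ga+\be}D^{-1}$. Only the finitely many $\be$ with $\be'-\be\in\N^T$ contribute to the coefficient of $X_{\ga+\be'}$. Since $\Phi_j(x)\to\Phi(x)$, we conclude that
\[
\sum_{\be\in\N^T}\Phi_j(x)_{-n+\be}\,\big(u_t(\ga+\be)-X_{\ga+\be}D^{-1}\big)\to0
\]
coefficientwise. The term $\be=0$ has $\Phi_j(x)_{-n}=1$. Induction on $|\be'|$, for all $\ga$ at once, now shows that the coefficient of $X_{\ga+\be'}$ in $u_t(\ga)-X_\ga D^{-1}$ tends to $0$.

\emph{Step 3: convergence in norm.} For $B\subset P$ put $h_B=\sum_{p\in B}h_p$, and define
\[
w_n=\sum_{B\subset P}(-1)^{|B|}X_{h_B}\,\phi_{n-h_B}.
\]
By Step 2, $X_{th}w_{th-\ga}$ tends coefficientwise to $\sum_B(-1)^{|B|}X_{2h_B}X_\ga D^{-1}=X_\ga$. Pairing $B$ with $B\cup\{p\}$, we find
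\[
z_pw_{n+h_p}-w_n=z_p\sum_{B\not\ni p}(-1)^{|B|}X_{h_B}\,\Phi\big(\Ga_{n-h_B+h_p}+\Ga_{n-h_B-h_p}-L_p\Ga_{n-h_B}\big).
\]
Let $n-th$ stay bounded. By Lemma \ref{lem:mult}(i) and Step 1, the $\ell^1$-norm of the right side is at most $v^t$ times a polynomial in $t$. Multiplication by $z_p$ is an isometry of $\ell^1(\La)$. Applying the estimate once for each puncture therefore gives a bound of the same form for
\[
X_{(t+1)h}\,w_{(t+1)h-\ga}-X_{th}\,w_{th-\ga}.
\]
So $X_{th}w_{th-\ga}$ is a Cauchy sequence in $\ell^1(\La)$, and its limit is $X_\ga$. Its terms lie in the span of the $X_iF(x)Z$, and $\ga$ was arbitrary.
\end{proof}

Finally we compare the actions of the mapping class group. In cluster quantization a flip acts by the $q$-Bessel transform \eqref{eq:flipR}. It is unitary on $\mathcal H_z$, since its symbol in Proposition \ref{prop:gen} has modulus $1$. A mapping class that fixes each puncture acts by a sequence of flips and a relabeling. Its matrix elements are thus sums of products of $q$-Bessel functions, like the $3nj$-symbols of \cite{Gr}.

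\begin{cor}
The operator of a mapping class does not depend on the sequence of flips. The unitary operator of Theorem \ref{thm:cyclic} intertwines the permutation action on multicurves with this action on $\mathcal H_z$. In particular $S$ is an invariant vector.
\end{cor}
\begin{proof}
By \eqref{eq:flipR} a flip sends $F_T(x)S_T$ to $F_{T'}(x)S_{T'}$. Hence a mapping class $\psi$ sends $F(x)S$ to $F(\psi x)S$, for any sequence of flips. These vectors are dense by Theorem \ref{thm:cyclic}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} D.G.L.~Allegretti, H.K.~Kim, \textit{A duality map for quantum cluster varieties from surfaces}, Adv.~Math.~\textbf{306} (2017).
\bibitem{AG} F.~Ambrosino, D.~Gaiotto, \textit{Renormalization group flow in Schur quantization}, JHEP \textbf{02} (2026), 057, arXiv:2503.16685.
\bibitem{BW} F.~Bonahon, H.~Wong, \textit{Quantum traces for representations of surface groups in $\mathrm{SL}_2(\C)$}, Geom.~Topol.~\textbf{15} (2011).
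\bibitem{BFK} D.~Bullock, C.~Frohman, J.~Kania-Bartoszy\'nska, \textit{The Yang-Mills measure in the Kauffman bracket skein module}, Comment.~Math.~Helv.~\textbf{78} (2003).
\bibitem{BP} D.~Bullock, J.H.~Przytycki, \textit{Multiplicative structure of Kauffman bracket skein module quantizations}, Proc.~Amer.~Math.~Soc.~\textbf{128} (2000).
\bibitem{Ce} D.~Celoria, \textit{A note on the tetrahedral index and the Hahn-Exton $q$-Bessel function}, arXiv:2510.26079.
\bibitem{CGS} C.~C\'ordova, D.~Gaiotto, S.-H.~Shao, \textit{Infrared computations of defect Schur indices}, JHEP \textbf{11} (2016), 106.
\bibitem{CS} C.~C\'ordova, S.-H.~Shao, \textit{Schur indices, BPS particles, and Argyres-Douglas theories}, JHEP \textbf{01} (2016), 040.
\bibitem{CM} F.~Costantino, B.~Martelli, \textit{An analytic family of representations for the mapping class group of punctured surfaces}, Geom.~Topol.~\textbf{18} (2014).
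\bibitem{FG} V.V.~Fock, A.B.~Goncharov, \textit{The quantum dilogarithm and representations of quantum cluster varieties}, Invent.~Math.~\textbf{175} (2009).
\bibitem{FST} S.~Fomin, M.~Shapiro, D.~Thurston, \textit{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math.~\textbf{201} (2008).
\bibitem{FK1} C.~Frohman, J.~Kania-Bartoszy\'nska, \textit{Shadow world evaluation of the Yang-Mills measure}, Algebr.~Geom.~Topol.~\textbf{4} (2004).
\bibitem{FK2} C.~Frohman, J.~Kania-Bartoszy\'nska, \textit{The quantum content of the normal surfaces in a three-manifold}, J.~Knot Theory Ramifications \textbf{17} (2008).
\bibitem{GRRY} A.~Gadde, L.~Rastelli, S.S.~Razamat, W.~Yan, \textit{The 4d superconformal index from $q$-deformed 2d Yang-Mills}, Phys.~Rev.~Lett.~\textbf{106} (2011).
\bibitem{GMN} D.~Gaiotto, G.W.~Moore, A.~Neitzke, \textit{Framed BPS states}, Adv.~Theor.~Math.~Phys.~\textbf{17} (2013).
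\bibitem{GT} D.~Gaiotto, J.~Teschner, \textit{Schur quantization and complex Chern-Simons theory}, arXiv:2406.09171.
\bibitem{GV} S.~Garoufalidis, R.~van der Veen, \textit{The FKB invariant is the 3d index}, Quantum Topol.~\textbf{13} (2022).
\bibitem{GR} G.~Gasper, M.~Rahman, \textit{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.
\bibitem{Gr} W.~Groenevelt, \textit{$3nj$-symbols and identities for $q$-Bessel functions}, Ramanujan J.~\textbf{47} (2018).
\bibitem{KL} L.H.~Kauffman, S.L.~Lins, \textit{Temperley-Lieb Recoupling Theory and Invariants of 3-Manifolds}, Princeton University Press, 1994.
\bibitem{KLS} R.~Koekoek, P.A.~Lesky, R.F.~Swarttouw, \textit{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.
\bibitem{KS} M.~Kontsevich, Y.~Soibelman, \textit{Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.
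\bibitem{KooSw} T.H.~Koornwinder, R.F.~Swarttouw, \textit{On $q$-analogues of the Fourier and Hankel transforms}, Trans.~Amer.~Math.~Soc.~\textbf{333} (1992).
\bibitem{Le} T.T.Q.~L\^e, \textit{Quantum Teichm\"uller spaces and quantum trace map}, J.~Inst.~Math.~Jussieu \textbf{18} (2019).
\bibitem{MV} G.~Masbaum, P.~Vogel, \textit{3-valent graphs and the Kauffman bracket}, Pacific J.~Math.~\textbf{164} (1994).
\bibitem{Mi} M.R.~Mills, \textit{Maximal green sequences for quivers of finite mutation type}, Adv.~Math.~\textbf{319} (2017).
\bibitem{WYY} Y.-N.~Wang, W.~Yan, P.~Yang, \textit{Higgs branch and VOA of 4d $\mathcal N=2$ SCFTs from IIB}, arXiv:2603.01742.
\end{thebibliography}
\end{document}
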